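\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarksonT}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}{\langle\nabla\rangle}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The threshold for dispersion]{The sound barrier and the threshold for dispersion for the cubic-quintic NLS with non-vanishing boundary conditions}
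\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-energy solutions of
\[
(i\partial_t+\Delta)\psi=(|\psi|^2-1)\psi+\beta(|\psi|^2-1)^2\psi
\]
on $\R^3$ with $\psi\to1$ at infinity. For large $\beta$, we show that dispersion first fails at the energy of the stationary bubble. In the potential well below the bubble, every solution decays locally, in time average, along every path of bounded speed; no symmetry or spatial decay is assumed. Radial solutions in the well scatter. The proof uses a second result, valid for all $\beta\geq0$ and at all energies, and so in particular for the Gross--Pitaevskii equation: a persistent disturbance cannot travel faster than sound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior, beyond the perturbative regime, of solutions to the cubic-quintic nonlinear Schr\"odinger equation
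\begin{equation}\label{E:cq}
\begin{cases}
(i\partial_t+\Delta)\psi=f(q)\psi,\qquad q=|\psi|^2-1,\quad f(q)=q+\beta q^2,\\
\psi(0)=\psi_0,\qquad \lim_{|x|\to\infty}\psi(t,x)=1,
\end{cases}
\end{equation}
on $\R\times\R^3$. The parameterization is that of Killip, Murphy, and Visan \cite{KMV}, and $\beta=0$ gives the Gross--Pitaevskii equation. We write $\psi=1+u$ and work in the energy space
\[
\E=\{\psi=1+u:\ u\in\dot H^1(\R^3),\ q\in L^2(\R^3)\},
\]
on which the conserved energy is
\[
E(\psi)=K(\psi)+\int V(q)\,dx,\qquad K(\psi)=\int|\nabla\psi|^2\,dx,\qquad V(q)=\tfrac12q^2+\tfrac\beta3q^3.
\]
Linearizing about $\psi\equiv1$ gives
\begin{equation}\label{E:lin}
(i\partial_t+\Delta)u=2\Re u,
\end{equation}
whose dispersion relation is $H(\xi)=|\xi|\sqrt{2+|\xi|^2}$. The speed of sound is thus $\sqrt2$.

Small localized perturbations of the constant state scatter to solutions of \eqref{E:lin}. This is due to Gustafson, Nakanishi, and Tsai \cite{GNT} for $\beta=0$, and to \cite{KMV} for all $\beta$. Guo, Hani, and Nakanishi \cite{GHN} treated small radial data in the energy space for $\beta=0$. Large solutions need not disperse, since there are traveling waves of every subsonic speed \cite{Maris2}. The central conjecture of the subject is that these are the first obstruction: dispersion should prevail up to the least energy of a traveling wave. It is formulated for $\beta=0$ in \cite[Section~1]{GNT}, following B\'ethuel and Saut; see also \cite{BGS}. Any proof must exclude all coherent structures below that energy, whatever their speed and internal dynamics. The usual tools for this, namely the Morawetz estimate and the reduction to zero momentum by a Galilei or Lorentz boost, are not available for \eqref{E:cq}.

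We find the sharp threshold when $\beta$ is large. For $\beta>\frac32$ there is a radial stationary solution $Q$ with $0<Q<1$, of least energy among non-constant stationary solutions \cite{BL,deB}. It is known as the \emph{bubble}. The potential well below it is
\[
\W=\{\psi\in\E:\ E(\psi)<E(Q),\ K(\psi)<K(Q)\}.
\]

\begin{theorem}\label{T:main}
There exists $\beta_0$ such that the following holds for $\beta\geq\beta_0$. For every $\psi_0\in\W$, the solution $\psi$ to \eqref{E:cq} is global and has the following properties.
\begin{itemize}
\item[(i)] For all $\ell,R>0$,
\begin{equation}\label{E:disperse}
\lim_{T\to\infty}\ \sup_{x(\cdot)}\ \frac1T\int_0^T\!\!\int_{|x-x(t)|\leq R}|\psi(t,x)-1|^2\,dx\,dt=0,
\end{equation}
where the supremum is over all $\ell$-Lipschitz paths $x(\cdot):\R\to\R^3$.
\item[(ii)] If $\psi_0$ is radial, then there is a solution $u^{\lin}$ to \eqref{E:lin}, with $\Re u^{\lin}\in H^1$ and $\Im u^{\lin}\in\dot H^1$, such that
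\begin{equation}\label{E:scatter}
\|\nabla(u-u^{\lin})(t)\|_{L^2}+\|q(t)-2\Re u^{\lin}(t)\|_{L^2}\to0\qtq{as}t\to\infty.
\end{equation}
\end{itemize}
The same statements hold backward in time.
\end{theorem}

The main obstacle in (i) is the possibility of fast-moving structures, which virial identities do not detect. Our second theorem removes it, with no restriction on the energy. We call a global solution \emph{uniformly bounded} if its energy norm, and its Strichartz norms on unit time intervals, are bounded; see Definition~\ref{D:X}.

\begin{theorem}[Sound barrier]\label{T:sound} Let $\beta\geq0$ and let $\psi$ be a uniformly bounded solution to \eqref{E:cq}. Suppose that for some $R>0$ and some Lipschitz path $x(\cdot)$,
\[
\liminf_{t\to\infty}\int_{|x-x(t)|\leq R}|\psi(t,x)-1|^2\,dx>0.
\]
Then $\limsup_{t\to\infty}|x(t)|/t\leq\sqrt2$.
\end{theorem}

\begin{remarksonT}
\textbf{1.} The threshold in Theorem~\ref{T:main} is optimal. The bubble is a traveling wave of speed zero, lies on the boundary of $\W$, and satisfies neither (i) nor (ii). Moreover, if $E(\psi_0)<E(Q)$ and $\psi_0\notin\W$, then
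\[
\int(1-|\psi(t)|^2)_+^3\,dx\geq K(Q)/\beta
\]
throughout the lifespan (see Section~\ref{SS:well}), which precludes scattering. We thus have a dichotomy below the ground state of the type found in \cite{PS,KM}.

\textbf{2.} By (i), $\W$ contains no non-constant traveling wave and no traveling breather, of any speed. More generally, it contains no non-constant solution that stays concentrated along a Lipschitz path. This is the rigidity statement that a concentration-compactness proof of the conjecture would require.

\textbf{3.} We do not settle the conjecture itself. For non-radial data we prove \eqref{E:disperse} rather than scattering; what is missing is a perturbative theory for the quadratic terms in a translation-invariant space (see \cite{BBC} for recent work on the quadratic NLS). We also need $\beta$ large, and we do not compute $\beta_0$. The energies in question are then of order $\beta^{-2}$. At this size the nonlinearity balances the dispersion, as the existence of $Q$ shows.

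\textbf{4.} For $0\leq\beta\leq\frac32$, global solutions for arbitrary data in $\E$ are constructed in \cite{Gerard,KOPV,KMV0}, with local Strichartz bounds depending only on the energy. In this range Theorem~\ref{T:sound} therefore applies to all finite-energy data. It may be viewed as a dynamical form of Landau's criterion for superfluidity, and the constant $\sqrt2$ is sharp by \cite{Maris2}. For traveling waves, it is the theorem of Gravejat \cite{Gravejat} and Mari\c{s} \cite{Maris1}. Non-existence results for time-periodic solutions, based on virial identities, can be found in \cite{AC}.
\end{remarksonT}

\subsection{Strategy of the proof}
If a solution fails to decay along a path, then averaging over time in the frame of the path produces a non-trivial invariant measure. We may take this measure to be ergodic, and it then has a mean velocity $c$. No compactness of the orbit is needed for this step.

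We first show that $|c|\leq\sqrt2$. Following Lighthill's acoustic analogy \cite{Lighthill}, we regard $q$ as a linear wave forced by a stress tensor $S$, which here is non-negative. A recurrent solution cannot radiate. On the other hand, at long wavelengths a supersonic solution looks like a point source on a straight line, and such a source emits a Mach cone. For traveling waves, the vanishing of the source on the Mach cone is Gravejat's observation \cite{Gravejat}. The new issue is that we have no rate in the ergodic theorem and no rate of spatial decay. We use stationarity to show that the energy near the sound cone is nonetheless integrable against $dt/|t|$, which is exactly what the decay of sound waves requires.

Next we show that weak limits of a solution in $\W$ are uniformly close to $1$. They therefore have a well-defined phase, and obey a virial identity $\Ex\,G=c\cdot P$, where $P$ is the momentum and $G$ is an explicit functional. The sound barrier gives $\Ex\,G\leq\sqrt2|P|$. Finally, we prove that $G>\sqrt2|P|$ for all non-constant states in $\W$ that are this close to $1$. The sharp Gagliardo--Nirenberg inequality does not suffice for this, because of almost planar sound waves. We supplement it with an anisotropic inequality with an explicit constant.

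For radial solutions, local decay is upgraded to scattering in the manner of Tao \cite{Tao}, using the radial Strichartz estimates of \cite{GHN}.

\subsection{Organization of the paper} Section~\ref{S:notation} contains the linear estimates, the construction of invariant measures, and the basic properties of $\W$. Theorem~\ref{T:sound} is proved in Section~\ref{S:sound}. In Section~\ref{S:NF} we introduce a normal form and prove the $L^\infty$ bound for weak limits. The virial identity is derived in Section~\ref{S:virial}, and its positivity is shown in Section~\ref{S:positive}. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}.

\section{Notation and useful lemmas}\label{S:notation}

We abbreviate $\|\cdot\|_r=\|\cdot\|_{L^r(\R^3)}$ and use the unitary Fourier transform. We set
\[
\jb=\sqrt{2-\Delta},\qquad H=|\nabla|\jb,\qquad U=|\nabla|\jb^{-1}.
\]
The Littlewood--Paley projections are $P_N$, $N\in2^{\mathbb Z}$, and $u_N=P_Nu$. We write $(a,b)=\Re(\bar ab)$ for $a,b\in\C$, and $M:M'=\sum M_{jk}M'_{jk}$ for matrices. The letters $u$, $q$, and $\rho=1+q$ always refer to the function under discussion. Whenever $\beta$ is assumed large, we put $\eps=1/\beta$, and implicit constants are independent of $\beta$.

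We will use the bounds
\begin{equation}\label{E:transl}
\begin{aligned}
\|u(\cdot-y)-u\|_r&\lesssim|y|^{\frac3r-\frac12}\|\nabla u\|_2&&(2\leq r\leq6),\\
\|u(\cdot-y)-u\|_r&\lesssim|y|^{\frac3r}\|\nabla u\|_3&&(3<r<\infty).
\end{aligned}
\end{equation}
The first follows by interpolating between $r=2$ and $r=6$. The second follows by summing the Bernstein estimates for $u_N$.

\subsection{Linear estimates} The group $e^{-itH}$ satisfies
\begin{equation}\label{E:disp}
\|e^{-itH}h\|_r\lesssim|t|^{-(\frac32-\frac3r)}\|h\|_{r'}\qquad(2\leq r<\infty),
\end{equation}
and hence the same Strichartz estimates as the Schr\"odinger group; see \cite[Section~2]{KMV}. For radial $h$ and $\frac25<p(\frac12-\frac1r)<\frac12$ with $p,r\geq2$, it is shown in \cite[Section~3]{GHN} that
\begin{equation}\label{E:GHN}
\|e^{-itH}h_N\|_{L_t^pL_x^r}\lesssim\|h\|_2\cdot\begin{cases}N^{\frac72-\frac7r-\frac3p},&N<1,\\ N^{\frac32-\frac3r-\frac2p},&N\geq1.\end{cases}
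\end{equation}
A \emph{radial field} is a vector field $h(|x|)\frac x{|x|}$. Such fields are Riesz transforms of radial functions, so \eqref{E:GHN} holds for them too.

\begin{lemma}\label{L:radial} Let $h$ and $F(t)$ be radial fields and let $I$ be an interval.
\begin{itemize}
\item[(i)] The map $F\mapsto\int_{t_0}^te^{-i(t-s)H}F(s)\,ds$ is bounded from $L_t^{3/2}L_x^p$ to $L^3_{t,x}$ for $p\in\{\frac97,\frac32,\frac{20}{13}\}$. For $p\in\{\frac32,\frac{20}{13}\}$ it is also bounded into $L_t^\infty L_x^2\cap L_t^4L_x^3$.
\item[(ii)] For $M\geq1$, with norms taken over $I\times\R^3$,
\[
\|e^{-itH}h\|_{L^3_{t,x}}\lesssim M^{-\frac1{10}}\|h\|_2+C_M\|h\|_2^{\frac{29}{30}}\max_{1/M\leq N\leq M}\|e^{-itH}h_N\|_{L^\infty_{t,x}}^{\frac1{30}}.
\]
\end{itemize}
\end{lemma}

\begin{proof} For $(p,r)=(3,\frac{20}7)$, the constant in \eqref{E:GHN} is $\min\{N^{1/20},N^{-13/60}\}$. By Bernstein, the constant for $L^3_{t,x}$ is then $\min\{N^{1/10},N^{-1/6}\}$. So $e^{-itH}$ maps radial fields in $L^2$ to $L_t^3L_x^{20/7}$, and those in $H^{-1/6}$ to $L^3_{t,x}$. Part (i) follows by duality and the Christ--Kiselev lemma \cite{CK}. For $p=\frac97$ we also use that $\jb^{-1/6}$ maps $L^{9/7}$ to $L^{18/13}$ and that $(3,\frac{18}5)$ is Schr\"odinger admissible. For (ii), sum the $L^3_{t,x}$ bounds over $N\notin[1/M,M]$. For the remaining $N$, interpolate between $L^\infty_{t,x}$ and \eqref{E:GHN} with $p=r=\frac{29}{10}$.
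\end{proof}

\subsection{Uniformly bounded solutions} Let $\beta\geq0$. Considering $|u|\leq1$ and $|u|>1$ separately, we find
\begin{equation}\label{E:q3}
\|q\|_3\lesssim\|q\|_2+\|u\|_6+\|u\|_6^2\qtq{and}|f(q)\psi|\leq C_\beta(|q|+|u|^5).
\end{equation}

\begin{definition}\label{D:X} We denote by $\X_A$ the set of distributional solutions $\psi\in C(\R;L^2_{\rm loc})$ to \eqref{E:cq} such that, for all $t\in\R$, we have $\psi(t)\in\E$ and
\[
\|\nabla u(t)\|_2\leq A,\qquad\|q(t)\|_2\leq A,\qquad\|\nabla u\|_{L^2([t,t+1];L^6)}\leq A.
\]
A solution is \emph{uniformly bounded} if it lies in some $\X_A$. We give $\X_A$ the topology of $C_{\rm loc}(\R;L^2_{\rm loc})$. The set $\omega(\psi)$ consists of all limits of sequences $\psi(t_n+\cdot,y_n+\cdot)$ with $t_n\to+\infty$ and $y_n\in\R^3$.
\end{definition}

By \eqref{E:q3}, $\partial_tu$ is bounded in $H^{-1}$ on $\X_A$. The Rellich and Arzel\`a--Ascoli theorems then show that $\X_A$ is a compact metrizable space. Convergence in $\X_A$ implies weak $L^2$ convergence of $\nabla u(t)$ and $q(t)$, and convergence of $u(t)$ in $L^r_{\rm loc}$ for $r<6$.

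Since $\|u\|_\infty^2\lesssim\|u\|_6\|\nabla u\|_6$, elements of $\X_A$ lie in $L^{10}_{\rm loc}(\R\times\R^3)$. Thus $f(q)\psi\in L^2_{\rm loc}$, and mollification in space justifies the local conservation laws
\begin{equation}\label{E:laws}
\partial_tq+2\nabla\cdot J=0,\qquad\partial_tJ+\nabla(q-\tfrac12\Delta q)+\nabla\cdot S=0.
\end{equation}
Here $J=\Im(\bar\psi\nabla\psi)$ and
\begin{equation}\label{E:S}
S_{jk}=2(\partial_j\psi,\partial_k\psi)+\Pi\,\delta_{jk},\qquad\Pi=\rho f-V-q=\tfrac12q^2+\beta q^2(1+\tfrac23q).
\end{equation}
Note that $\Pi\geq0$, because $q\geq-1$.

\subsection{Invariant measures}\label{SS:measures}
Fix $A$ and $\ell$. Let $\Omega$ be the compact space of pairs $(\phi,X)$, where $\phi\in\X_A$ and $X:\R\to\R^3$ is $\ell$-Lipschitz with $X(0)=0$. It carries the continuous flow
\[
(\phi,X)\mapsto\bigl(\phi(s+\cdot,X(s)+\cdot),\ X(s+\cdot)-X(s)\bigr),\qquad s\in\R.
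\]
Let $\psi\in\X_A$, let $x_n$ be $\ell$-Lipschitz paths, and let $T_n\to\infty$. Denote by $\mu_n$ the law of
\begin{equation}\label{E:mun}
\bigl(\psi(s+\cdot,x_n(s)+\cdot),\ x_n(s+\cdot)-x_n(s)\bigr),\qquad s\text{ uniformly distributed in }[0,T_n].
\end{equation}
By the Krylov--Bogolyubov argument, a subsequence converges weakly to an invariant probability measure $\mu$. Since $T_n\to\infty$, we have $\phi\in\omega(\psi)$ almost surely.

Every invariant measure is an average of ergodic ones. Writing $\Ex$ for the expectation, we define the \emph{velocity} of an ergodic measure to be $c=\Ex\,X(1)$. By Birkhoff's theorem, $X(t)/t\to c$ almost surely as $t\to\pm\infty$. We call the measure \emph{trivial} if $\phi(0)=1$ almost surely.

\subsection{The potential well}\label{SS:well}
For $\beta>\frac32$ we have $V(-1)<0$. By \cite{BL} (see also \cite{deB}), the minimum of $K(1-w)$ over real $w\in H^1$ with $0\leq w\leq1$ and a prescribed negative value of $\int V$ is attained. The bubble is the dilate of a minimizer that solves \eqref{E:cq}. Writing $K_Q=K(Q)$, the Pohozaev identity gives $E(Q)=\frac23K_Q$. Replacing $\psi$ by $\min\{|\psi|,1\}$ increases neither $K$ nor $\int V$. Scaling therefore yields
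\begin{equation}\label{E:sharp}
E(\psi)\geq K(\psi)-\frac{K(\psi)^3}{3K_Q^2}\qquad\text{for all }\psi\in\E.
\end{equation}
In particular, $K(\psi)\neq K_Q$ whenever $E(\psi)<E(Q)$, so the sign of $K-K_Q$ is preserved by the flow. If it is positive, then $\int V<-\frac13K_Q$, which gives the bound in Remark~1.

Define
\[
\Lambda=\sup_{n\in H^1\setminus\{0\}}\frac{\|n\|_3^{12}}{\|n\|_2^6\|\nabla n\|_2^6}\qtq{and}\kappa=\beta^2\sqrt{2\Lambda}.
\]

\begin{lemma}\label{L:well} We have $\limsup_{\beta\to\infty}\kappa K_Q\leq1$. For large $\beta$, the following hold.
\begin{itemize}
\item[(i)] Every $\psi\in\W$ satisfies $\|\nabla u\|_2+\|q\|_2+\|q\|_3\lesssim\eps$.
\item[(ii)] Every $\psi_0\in\W$ gives rise to a global, uniformly bounded solution $\psi\in C(\R;\E)$, which remains in $\W$.
\item[(iii)] For such a solution, $\phi(t)\in\W$ for all $\phi\in\omega(\psi)$ and $t\in\R$.
\end{itemize}
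\end{lemma}

\begin{proof} Take $0\leq n\in C_c^\infty$ whose quotient is $\Theta\Lambda$, with $\Theta$ close to $1$. Normalize it so that $\frac12\|n\|_2^2=\frac14\|\nabla n\|_2^2=(2\Lambda)^{-1/2}$. For $\psi=\sqrt{1-\eps n}$ we have $\kappa K(\psi)\to1$ and $\kappa\int V=1-\frac43\Theta^{1/4}$. Thus \eqref{E:sharp} gives $\limsup(\kappa K_Q)^2\leq(4\Theta^{1/4}-3)^{-1}$, and we let $\Theta\to1$.

(i) The bound on $\nabla u$ follows. The negative part $q_-$ of $q$ satisfies $|\nabla q_-|\leq2|\nabla\psi|$, so
\[
\tfrac12\|q\|_2^2\leq E(\psi)+\tfrac\beta3\|q_-\|_3^3\lesssim\eps^2+\eps^{\frac12}\|q\|_2^{\frac32}.
\]
This bounds $\|q\|_2$, and \eqref{E:q3} bounds $\|q\|_3$.

(ii) The derivative of $u\mapsto f(q)\psi$ is $O(\beta+\beta|u|^4)$. We estimate the two contributions in $L_t^1L_x^2$ and $L_t^2L_x^{6/5}$, respectively. Since $\beta\|u\|_6^4\lesssim\eps^3$, the Duhamel map for $e^{it\Delta}$ is a contraction on time intervals of length $\ll\eps$. Here we work on the set $\|\nabla u\|_{L_t^\infty L_x^2\cap L_t^2L_x^6}\leq C\eps$, with the $L_t^\infty L_x^2\cap L_t^2L_x^6$ distance. The solution has $u-u(0)\in C_tH^1_x$ and conserves energy; cf.\ \cite{KMV0}. It stays in $\W$ by \eqref{E:sharp}, so the construction can be iterated with a fixed time step.

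(iii) Fix $t$ and let $\psi_n$ be the translates converging to $\phi(t)$. Clearly $K(\phi(t))\leq K_Q$, so it suffices to show that $E(\phi(t))\leq E(\psi)$. Let $w_n=(1-|\psi_n|)_+$, which is bounded in $H^1$. Let $\eta_R$ be a standard cutoff that vanishes on $|x|\leq R$ and equals one on $|x|\geq2R$. Then
\[
K(1-\eta_Rw_n)\leq\int_{|x|>R}|\nabla\psi_n|^2\,dx+O(R^{-1}).
\]
For large $R$ this is at most $\sqrt3K_Q$, and so $E(1-\eta_Rw_n)\geq0$ by \eqref{E:sharp}. It follows that
\[
\int_{|x|>R}|\nabla\psi_n|^2+V(q_n)\,dx\geq-CR^{-1}-C_\beta\int_{R<|x|<2R}w_n^2\,dx.
\]
The right-hand side tends to zero as $n\to\infty$ and then $R\to\infty$. The energy in $|x|\leq R$ is lower semicontinuous by Fatou's lemma, and the claim follows.
\end{proof}

\section{The sound barrier}\label{S:sound}

In this section $\beta\geq0$ is arbitrary, and constants may depend on $\beta$, $A$, and $c$.

\begin{proposition}\label{P:sound} The velocity of a non-trivial ergodic measure on $\Omega$ satisfies $|c|\leq\sqrt2$.
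\end{proposition}

\begin{proof} Suppose $|c|>\sqrt2$, and fix $v\in(\sqrt2,|c|)$. Let
\[
e=|\nabla\phi|^2+q^2+|q|^3\qtq{and}\mathcal C_t=\{x:|t|\leq|x|\leq v|t|\}.
\]
Then $\|e(t)\|_1\lesssim1$, $|S|\lesssim e$, and $|q|+|J|\lesssim e^{1/2}+e$.

\textbf{Step 1.} We claim that, almost surely,
\begin{equation}\label{E:cone}
\int_{|t|\geq1}\int_{\mathcal C_t}e(t,x)\,dx\,\frac{dt}{|t|}<\infty.
\end{equation}
As $X(t)/t\to c$, there is $\delta=\delta(c,v)>0$ such that $\delta|t|\leq|x-X(t)|\leq|t|/\delta$ for $x\in\mathcal C_t$ and all large $|t|$. By invariance and Fubini's theorem,
\[
\Ex\int_\R\int_{\delta|t|\leq|z|\leq|t|/\delta}e(t,X(t)+z)\,dz\,\frac{dt}{|t|}=4\log(1/\delta)\,\Ex\int e(0,z)\,dz<\infty.
\]
This proves \eqref{E:cone}. We now fix a pair $(\phi,X)$ for which \eqref{E:cone} holds, as well as the countably many instances of Birkhoff's theorem used below.

\textbf{Step 2.} We show that $\phi$ does not radiate. Fix a non-zero radial function $0\leq a\in C_c^\infty(\{1<|\xi|<2\})$. For small $\lambda>0$, let
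\[
\zeta(t,x)=\lambda^{-4}\int e^{ix\cdot\xi-itH(\xi)}a(\xi/\lambda)\,d\xi.
\]
Since $\partial_t^2\zeta=2\Delta\zeta-\Delta^2\zeta$, the conservation laws \eqref{E:laws} give
\begin{equation}\label{E:test}
\frac d{dt}\int\nabla\zeta\cdot J-\tfrac12q\,\partial_t\zeta\,dx=\int\nabla^2\zeta:S\,dx.
\end{equation}
We have $\nabla^2\zeta(t,x)=-\lambda k_\lambda(\lambda t,\lambda x)$, where
\[
k_\lambda(\tau,y)=\int e^{iy\cdot\xi-i\tau|\xi|\sqrt{2+\lambda^2|\xi|^2}}\,\xi\otimes\xi\,a(\xi)\,d\xi.
\]
For small $\lambda\geq0$, the group speed on the support of $a$ lies in $[\sqrt2,\frac12(\sqrt2+v)]$. We use stationary phase in the angular variables for $y\in\mathcal C_\tau$, and integration by parts elsewhere. This gives
\begin{equation}\label{E:k}
|k_\lambda(\tau,y)|\lesssim(1+|\tau|)^{-1}\mathbf 1_{\mathcal C_\tau}(y)+(1+|\tau|+|y|)^{-10},
\end{equation}
uniformly in $\lambda$. For the same reason, with $\lambda$ fixed, $\nabla\zeta(t)$ and $\partial_t\zeta(t)$ are bounded in $L^2\cap L^\infty$ and tend to zero in this norm outside $\mathcal C_t$. By \eqref{E:cone}, there are sequences of times tending to $\pm\infty$ along which $\int_{\mathcal C_t}e\,dx\to0$. Along them, the quantity differentiated in \eqref{E:test} tends to zero. Hence
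\begin{equation}\label{E:norad}
\lambda\int_\R\int k_\lambda(\lambda t,\lambda x):S(t,x)\,dx\,dt=0,
\end{equation}
where the integral converges absolutely by \eqref{E:cone} and \eqref{E:k}.

\textbf{Step 3.} We send $\lambda\to0$. Fix $D\geq1$. By \eqref{E:k}, the times $|t|\geq D/\lambda$ contribute at most
\[
C\int_{|t|\geq D/\lambda}\int_{\mathcal C_t}e\,dx\,\frac{dt}{|t|}+CD^{-9}
\]
to \eqref{E:norad}, and the first term tends to zero with $\lambda$.

On $|\tau|\leq D$, the functions $k_\lambda$ are uniformly Lipschitz and converge uniformly to $k_0$. Also, $\lambda|X(t)-ct|\to0$ uniformly for $|t|\leq D/\lambda$. So for each integer $R$,
\[
k_\lambda(\lambda t,\lambda x)-k_0(\lambda t,\lambda ct)\to0\qquad\text{uniformly for }|t|\leq D/\lambda,\ |x-X(t)|\leq R.
\]
By Birkhoff's theorem,
\[
\lambda\int_{|t|\leq D/\lambda}\int_{|x-X(t)|>R}e\,dx\,dt\to2D\,\Ex\int_{|z|>R}e(0,z)\,dz,
\]
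which is small for large $R$. We may thus replace $k_\lambda(\lambda t,\lambda x)$ by $k_0(\lambda t,\lambda ct)$. Applying Birkhoff's theorem to $\int S\,dx$, we see that the contribution of $|t|\leq D/\lambda$ converges to
\[
\int_{-D}^Dk_0(\tau,c\tau):\bar S\,d\tau,\qtq{where}\bar S=\Ex\int S(0,x)\,dx.
\]
Letting $D\to\infty$, we obtain
\[
0=\int_\R k_0(\tau,c\tau):\bar S\,d\tau=\frac{2\pi}{\sqrt{|c|^2-2}}\int_{\{c\cdot\xi=\sqrt2|\xi|\}}(\xi\cdot\bar S\xi)\,a(\xi)\,d\sigma(\xi),
\]
where $d\sigma$ is surface measure on the Mach cone $\{c\cdot\xi=\sqrt2|\xi|\}$.

By \eqref{E:S}, $\xi\cdot\bar S\xi\geq2\,\Ex\|\xi\cdot\nabla\phi(0)\|_2^2$. The latter therefore vanishes for all $\xi$ on the Mach cone. As this cone spans $\R^3$, the measure is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sound}] Let $T_n\to\infty$ be such that $x(T_n)/T_n$ converges, say to $\bar c$. Let $\mu$ be a limit of the measures \eqref{E:mun} with $x_n=x$. Then $\int X(1)\,d\mu=\bar c$. By hypothesis, $\int_{|x|\leq R}|\phi(0)-1|^2\,dx$ is bounded below on the support of $\mu$. So almost every ergodic component of $\mu$ is non-trivial, and Proposition~\ref{P:sound} gives $|\bar c|\leq\sqrt2$.
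\end{proof}

\section{Normal form transformation}\label{S:NF}

From now on, $\beta$ is large. The goal of this section is to show that weak limits of solutions in $\W$ stay away from the vacuum $\psi=0$.

We need an equation whose nonlinearity lies in $L^p$ for some $p<\frac65$. As $u$ itself is only in $L^6$, we must remove all terms such as $qu$. The transformation below is a relative of the normal forms in \cite{GNT,GHN}. It is chosen to commute with constant phase rotations of $\psi$. Let
\[
B=\frac1{|\nabla|(\jb+|\nabla|)}\qtq{and}L=H+\Delta=-2\Delta B.
\]
One checks that $L(1+B)=1$ and $1+2B=U^{-1}$. The operator $1-L$ has symbol $2(\sqrt{2+|\xi|^2}+|\xi|)^{-2}$, so it is convolution with a kernel obeying
\begin{equation}\label{E:Gamma}
|\Gamma(y)|\lesssim|y|^{-1}(1+|y|)^{-3}.
\end{equation}
We define
\[
g=\nabla Bq\qtq{and}Y=\nabla\psi+\psi g.
\]
By Mikhlin's theorem, $\|g\|_{W^{1,p}}\lesssim\|q\|_p$ for $1<p<\infty$. So Lemma~\ref{L:well} gives, on $\W$,
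\begin{equation}\label{E:gbd}
\|g\|_{H^1\cap W^{1,3}}+\|\psi g\|_{L^2\cap L^{24/5}}+\|Y\|_2\lesssim\eps.
\end{equation}

Using a smooth cutoff in $u$, we write $q^2\psi=F_1(u)+F_2(u)$, where $F_1$ is supported in $|u|\leq2$ and $F_2$ in $|u|\geq1$. Then
\begin{equation}\label{E:F}
|F_1(u)|\lesssim|q|,\quad|\nabla F_1(u)|\lesssim|q||\nabla u|,\quad|F_2(u)|\lesssim|u|^5,\quad|F_2'(u)|\lesssim|u|^4.
\end{equation}

\begin{lemma}\label{L:Y} Let $\psi$ be a uniformly bounded solution with values in $\W$, and let $h=\bar\psi\nabla\psi+g$. Then
\begin{equation}\label{E:Y}
(i\partial_t-H)Y=\N:=\N_1+\beta\nabla F_2(u)+\beta F_2(u)g,
\end{equation}
where
\begin{align*}
\N_1&=(1+L)(q\nabla\psi)+q\psi g+2(\nabla\psi\cdot\nabla)g-[L,\psi]h\\
&\quad-2i\psi B\curl\curl J+\beta\nabla F_1(u)+\beta F_1(u)g.
\end{align*}
Moreover, for all $N$ and $t$,
\begin{equation}\label{E:N87}
\|P_N\N\|_{8/7}\lesssim\eps+\beta N\|P_NF_2(u)\|_{8/7}\leq C_{N,\beta}.
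\end{equation}
\end{lemma}

\begin{proof} By \eqref{E:laws} and the identity $\nabla\nabla\cdot J=\Delta J+\curl\curl J$,
\[
(i\partial_t+\Delta)g=iLJ-\tfrac12L\nabla q-2iB\curl\curl J.
\]
As $h=\frac12\nabla q+iJ+B\nabla q$ and $L(1+B)=1$, this can be written as
\[
\nabla q+(i\partial_t+\Delta)g=Lh-2iB\curl\curl J.
\]
The product rule, justified by mollifying $\psi$ and $g$, gives
\[
(i\partial_t+\Delta)Y=\nabla(f\psi)+f\psi g+2(\nabla\psi\cdot\nabla)g+\psi(i\partial_t+\Delta)g.
\]
On the other hand, $Y=\psi h-q\nabla\psi$, so that
\[
LY=\psi Lh+[L,\psi]h-L(q\nabla\psi).
\]
Subtracting the last two identities yields \eqref{E:Y}.

We turn to \eqref{E:N87}. By \eqref{E:F}, the terms of $\N_1$ other than the commutator and the curl term are controlled by products in $L^{8/3}\cdot L^2$. They are $O(\beta\eps^2)$ by Lemma~\ref{L:well} and \eqref{E:gbd}. Next,
\begin{equation}\label{E:comm}
|[L,\psi]h|(x)\leq\int|\Gamma(y)|\,|u(x-y)-u(x)|\,|h(x-y)|\,dy.
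\end{equation}
We have $\|h\|_{L^2+L^{3/2}}\lesssim\eps$. By \eqref{E:Gamma}, $|y|^s\Gamma\in L^1$ for $0\leq s<1$. So \eqref{E:transl} with $r=\frac83$ and $r=\frac{24}5$ bounds the commutator by $O(\eps^2)$.

For the curl term, note that $|\curl J|\lesssim|\nabla\psi|^2$. By Bernstein, $B\curl$ maps $L^1$ to $L^p$ for $1<p<\frac32$. Using $p=\frac87$ and $p=\frac{24}{17}$, together with $\psi\in1+L^6$, we again obtain $O(\eps^2)$.

Finally, $\|F_2(u)g\|_{8/7}\lesssim\|u\|_6^5\|g\|_{24}\lesssim\eps^6$. As $F_2$ vanishes for $|u|\leq1$, we also have $\|F_2(u)\|_{8/7}^{8/7}\lesssim\|u\|_6^6$. This proves \eqref{E:N87}.
\end{proof}

Duhamel's formula, \eqref{E:disp} with $r=8$, and \eqref{E:N87} show that the distant past contributes little:
\begin{equation}\label{E:past}
\bigl\|P_N\bigl[e^{-i\tau H}Y(T)-e^{-i(T+\tau)H}Y(0)\bigr]\bigr\|_8\leq C_{N,\beta}\,\tau^{-\frac18}\qquad\text{for }T,\tau>0.
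\end{equation}
We use this to gain regularity, in the spirit of the reduced Duhamel arguments in \cite{KV}.

\begin{proposition}\label{P:Linfty} Let $\psi$ be the solution with data $\psi_0\in\W$. Then every $\phi\in\omega(\psi)$ satisfies $\|\phi-1\|_{L^\infty_{t,x}}\lesssim\eps$.
\end{proposition}

\begin{proof} By \eqref{E:disp} and density, $\|P_Ne^{-itH}Y(0)\|_8\to0$ as $t\to\infty$. The fields $Y$ of the translates of $\psi$ converge weakly in $L^2$ to that of $\phi$ at each time. In the rest of the proof, $u$, $Y$, and $\N$ refer to $\phi$, which takes values in $\W$ by Lemma~\ref{L:well}. Passing to the limit in \eqref{E:past} gives
\[
\|P_Ne^{-i\tau H}Y(t-\tau)\|_8\leq C_{N,\beta}\,\tau^{-1/8}.
\]
We use Duhamel's formula on $[t-\tau,t]$ and let $\tau\to\infty$. By \eqref{E:disp} and Bernstein,
\[
\|Y_N(t)\|_8\lesssim\int_0^\infty\min\{N^{\frac94},s^{-\frac98}\}\,ds\cdot\sup_s\|P_N\N(s)\|_{8/7}\lesssim N^{\frac14}\sup_s\|P_N\N(s)\|_{8/7}.
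\]

Define
\[
b_N=N^{-\frac18}\sup_t\|u_N(t)\|_8\qtq{and}\tilde b_N=\sup_M\ \min\{1,M/N\}^{\frac34}\,b_M.
\]
By Bernstein, $b_N\leq\tilde b_N\lesssim\eps$. Now $\nabla u=Y-\phi g$, and $\|P_N(\phi g)\|_8\lesssim N^{1/4}\eps$ by \eqref{E:gbd}. Hence \eqref{E:N87} gives
\begin{equation}\label{E:bN}
b_N\lesssim N^{-\frac78}\Bigl(\eps+\beta N\sup_t\|P_NF_2(u)\|_{8/7}\Bigr).
\end{equation}
We compare $F_2(u)$ with $F_2(u_{\leq N})$, and apply Bernstein to the latter. By \eqref{E:F},
\[
N\|P_NF_2(u)\|_{8/7}\lesssim\|u_{\leq N}\|_{32/3}^4\bigl(\|\nabla u\|_2+N\|u_{>N}\|_2\bigr)+N\|u_{>N}\|_{40/7}^5.
\]
For $M\leq N$, Bernstein gives
\[
\|u_M\|_{32/3}\lesssim M^{\frac7{32}}b_M\lesssim M^{\frac1{32}}N^{\frac6{32}}\eps^{\frac34}\,\tilde b_N^{\frac14}.
\]
For $M>N$, interpolation between $L^2$ and $L^8$ gives
\[
\|u_M\|_{40/7}\lesssim M^{-\frac1{40}}\eps^{\frac2{15}}b_M^{\frac{13}{15}}\lesssim M^{-\frac1{40}}\eps^{\frac45}\,\tilde b_N^{\frac15}.
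\]
Summing in $M$, we find $N\|P_NF_2(u)\|_{8/7}\lesssim N^{7/8}\eps^4\,\tilde b_N$.

We insert this into \eqref{E:bN} for $N\geq1$, and use $b_N\lesssim\eps$ for $N\leq1$. This yields $b_N\lesssim\eps N^{-3/4}+\eps^3\tilde b_N$ for all $N$. Since $\min\{1,M/N\}^{3/4}\,\tilde b_M\leq\tilde b_N$, it follows that
\[
\tilde b_N\lesssim\eps N^{-\frac34}+\eps^3\tilde b_N,
\]
and the last term can be absorbed. Therefore $\|u_N\|_\infty\lesssim N^{1/2}b_N\lesssim\eps\min\{N^{1/2},N^{-1/4}\}$, which is summable.
\end{proof}

\section{The virial identity}\label{S:virial}

If $\phi\in\E$ and $\|\phi-1\|_\infty\leq\frac12$, we may write $\phi=\sqrt\rho\,e^{i\theta}$ with $\theta\in\dot H^1$. We then define
\[
P(\phi)=\int q\nabla\theta\,dx
\]
and
\begin{equation}\label{E:G}
G(\phi)=\int(1+3q)|\nabla\theta|^2+\Bigl(1+\frac2\rho\Bigr)\frac{|\nabla q|^2}{4\rho}+\tfrac12q^2+\beta q^3\,dx.
\end{equation}

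\begin{proposition}\label{P:virial} Consider an ergodic measure on $\Omega$ with velocity $c$, such that $\|\phi-1\|_{L^\infty_{t,x}}\leq\frac12$ almost surely. Then $P=P(\phi(t))$ is almost surely constant, and
\[
\Ex\,G(\phi(0))=c\cdot P.
\]
\end{proposition}

\begin{proof} As $\phi$ stays near $1$, mollification justifies the chain rule for smooth functions of $\phi$. In particular,
\[
\partial_t\theta=\nabla\cdot\frac{\nabla q}{2\rho}+\frac{|\nabla q|^2}{4\rho^2}-|\nabla\theta|^2-f.
\]
Let $p=q\nabla\theta=J-\nabla\theta$. By \eqref{E:laws}, we have $\partial_tp+\nabla\cdot\Sigma=0$, where
\[
\Sigma_{jk}=2(\partial_j\phi,\partial_k\phi)+\delta_{jk}\Bigl[qf-V+\frac{|\nabla q|^2}{4\rho^2}-|\nabla\theta|^2-\nabla\cdot\frac{q\nabla q}{2\rho}\Bigr].
\]
Similarly,
\[
\partial_t(q\theta)=\nabla\cdot\Bigl(\frac{q\nabla q}{2\rho}-2\rho\theta\nabla\theta\Bigr)+(\rho+1)|\nabla\theta|^2-\Bigl(1+\frac1\rho\Bigr)\frac{|\nabla q|^2}{4\rho}-qf.
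\]
The first law shows that $P(\phi(t))$ is independent of $t$. It is also invariant under translations, so by ergodicity it is almost surely constant.

Let $\chi$ be a bump function that equals one on the unit ball. With $z=x-X(t)$, set
\[
\mathcal V_R(t)=\int\chi(z/R)\,(z\cdot p+q\theta)\,dx\qquad(R\geq1).
\]
This is a bounded stationary process. Up to divergences, the trace of $\Sigma$ and $\partial_t(q\theta)$ add up to the integrand in \eqref{E:G}. Hence
\[
\frac{d}{dt}\mathcal V_R=G(\phi(t))-\dot X(t)\cdot P+O\biggl(\int_{|z|\geq R}|\nabla\phi|^2+q^2+\frac{\theta^2}{|z|^2}\,dx\biggr),
\]
where the constant may depend on $\beta$ and $\ell$. We integrate over $0\leq t\leq1$ and take expectations, so that the left-hand side vanishes. By Hardy's inequality and dominated convergence, the error tends to zero as $R\to\infty$.
\end{proof}

\section{Positivity of the virial in the potential well}\label{S:positive}

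For $n\in H^1\setminus\{0\}$, define
\[
\Theta(n)=\frac{\|n\|_3^{12}}{\Lambda\|n\|_2^6\|\nabla n\|_2^6}\qtq{and}\sigma(n)=\frac1{\|n\|_2^2}\int\frac{\xi_2^2+\xi_3^2}{|\xi|^2}|\hat n(\xi)|^2\,d\xi.
\]
Both lie in $(0,1]$. The next lemma says that almost planar functions are far from optimal in the Gagliardo--Nirenberg inequality.

\begin{lemma}\label{L:aniso} We have $\Theta(n)\leq9.1\,\sigma(n)^2$.
\end{lemma}

\begin{proof} By scaling, we may assume $\|n\|_2=\|\nabla n\|_2=1$. Let
\[
w(\xi)=1+\frac2\sigma\,\frac{\xi_2^2+\xi_3^2}{|\xi|^2}+3|\xi|^2,\qtq{so that}\int w|\hat n|^2\,d\xi=6.
\]
Using $\int_0^\infty r^2(m+r^2)^{-3}\,dr=\frac\pi{16}m^{-3/2}$, we compute
\[
\int w^{-3}\,d\xi=\frac{\pi^2}{4\cdot3^{3/2}}\int_0^1\Bigl(1+\frac2\sigma(1-s^2)\Bigr)^{-\frac32}ds=\frac{\pi^2}{4\cdot3^{3/2}(1+2/\sigma)}\leq\frac{\pi^2\sigma}{8\cdot3^{3/2}}.
\]
The sharp Hausdorff--Young inequality \cite{Beckner}, in which Gaussians are optimal, reads $\|n\|_3^{12}\leq3^62^{-18}\pi^{-6}\|\hat n\|_{3/2}^{12}$. So by H\"older,
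\[
\|n\|_3^{12}\leq\frac{3^6}{2^{18}\pi^6}\cdot6^6\Bigl(\int w^{-3}\,d\xi\Bigr)^2\leq\frac{3^9\sigma^2}{2^{18}\pi^2}.
\]
Testing with a Gaussian gives $\Lambda\geq2^93^{-9}\pi^{-3}$. Thus $\Theta\leq(\frac98)^9\pi\sigma^2$, and $(\frac98)^9\pi<9.1$.
\end{proof}

\begin{proposition}\label{P:positive} Let $C_0>0$. If $\beta$ is large enough, then every $\phi\in\W\setminus\{1\}$ with $\|\phi-1\|_\infty\leq C_0\eps$ satisfies
\[
G(\phi)>\sqrt2\,|P(\phi)|.
\]
\end{proposition}

\begin{proof} Suppose there are counterexamples along a sequence $\beta\to\infty$. After a rotation, $|P|=\int q\,\partial_1\theta\,dx$. If $q=0$, then $G=\|\nabla\theta\|_2^2>0=|P|$; so we must have $q\neq0$. Let $\Theta=\Theta(q)$, $\sigma=\sigma(q)$, and
\[
y^2=\kappa\|\nabla\theta\|_2^2,\quad z=\tfrac\kappa2\|q\|_2^2,\quad\gamma=\tfrac\kappa4\|\nabla q\|_2^2,\quad d=-\kappa\beta\int q^3\,dx-3\gamma,
\]
with $y\geq0$. By Lemma~\ref{L:well} these quantities are bounded, and we pass to a subsequence along which they converge. By the choice of $\kappa$ and Young's inequality,
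\begin{equation}\label{E:d}
d+3\gamma\leq\kappa\beta\|q\|_3^3=4\Theta^{\frac14}(z\gamma)^{\frac34}\leq\Theta z^3+3\gamma.
\end{equation}
By Plancherel and Cauchy--Schwarz,
\begin{equation}\label{E:P}
\kappa\sqrt2\,|P|\leq2y\sqrt{(1-\sigma)z}.
\end{equation}

\textbf{Step 1.} We first exclude small and almost planar states. Let $W=\nabla\theta-\frac q{\sqrt2}e_1$. Then
\[
G-\sqrt2\,|P|=\|W\|_2^2+\int\Bigl(1+\frac2\rho\Bigr)\frac{|\nabla q|^2}{4\rho}+\beta q^3+3q|\nabla\theta|^2\,dx.
\]
The last term is at most $6\|q\|_\infty\|W\|_2^2+3\|q\|_3^3$ in absolute value. Projecting $\hat W(\xi)$ orthogonally to $\xi$ shows that $\|W\|_2^2\geq\frac12\sigma\|q\|_2^2$. So $G\leq\sqrt2|P|$ implies
\[
(1-o(1))(\sigma z+3\gamma)\leq4\Theta^{\frac14}(z\gamma)^{\frac34}.
\]
As $\sigma z+3\gamma\geq4(\sigma z)^{1/4}\gamma^{3/4}$, we obtain $\Theta z^2\geq(1-o(1))\sigma$. By Lemma~\ref{L:aniso} and $\Theta\leq1$, the limiting values satisfy
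\begin{equation}\label{E:step1}
9.1\,\sigma z^2\geq1\qtq{and}z^2\geq\sigma.
\end{equation}
In particular, $z>\frac12$.

\textbf{Step 2.} In this step, all letters denote limiting values. We show that
\begin{equation}\label{E:step2}
\sigma>\tfrac15,\qquad y=0,\qquad z=\gamma=d=1.
\end{equation}
By Lemma~\ref{L:well} and \eqref{E:P}, the inequalities $K<K_Q$, $E<E(Q)$, and $G\leq\sqrt2|P|$ become
\begin{equation}\label{E:three}
y^2+\gamma\leq1,\qquad y^2+z-\tfrac13d\leq\tfrac23,\qquad y^2+z-2y\sqrt{(1-\sigma)z}\leq d.
\end{equation}

If $z>1$, then $\gamma\leq1$ and \eqref{E:d} give $d\leq4z^{3/4}-3<3z-2$. This contradicts the second inequality in \eqref{E:three}. So $z\leq1$.

If $\sigma\leq\frac15$, then $z\geq0.74$ by \eqref{E:step1}, and $\Theta\leq0.364$ by Lemma~\ref{L:aniso}. By \eqref{E:d}, $z-\frac13d\geq z-0.122z^3>\frac23$, which is again a contradiction. So $\sigma>\frac15$.

Since $d\leq z^3$, the second inequality in \eqref{E:three} gives
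\[
y\leq y_*:=(1-z)\sqrt{(2+z)/3}\leq\tfrac12,
\]
and the third gives
\[
\varphi(y):=y^2-2y\sqrt{4z/5}+z-z^3\leq0.
\]
As $\sqrt{4z/5}>\frac12$, the function $\varphi$ is decreasing on $[0,y_*]$. Therefore
\[
0\geq\varphi(y_*)=\tfrac23(1-z)\Bigl[1+z+z^2-\sqrt{\tfrac{12}5z(2+z)}\Bigr].
\]
The bracket is positive. Indeed, with $s=z-\frac12$,
\[
(1+z+z^2)^2-\tfrac{12}5z(2+z)=s^2(s+2)^2+\tfrac{11}{10}s^2-\tfrac15s+\tfrac1{16}>0.
\]
Thus $z=1$ and $y=0$, and then $d=1$. Now \eqref{E:d} gives $4\gamma^{3/4}-3\gamma\geq1$, which forces $\gamma=1$. This proves \eqref{E:step2}.

\textbf{Step 3.} The values \eqref{E:step2} are those of the bubble, so it remains to argue to second order. We return to the sequence. For $1\leq s\leq2$, let $\phi_s(x)=\sqrt{1+s^2q(sx)}$ and set
\begin{align*}
k(s)&=\kappa K(\phi_s)=\frac{\kappa s^3}4\int\frac{|\nabla q|^2}{1+s^2q}\,dx,\\
m(s)&=\kappa E(\phi_s)=k(s)+zs-\tfrac13(d+3\gamma)s^3.
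\end{align*}
By \eqref{E:step2} and $\|q\|_\infty\to0$, we have $k(s)\to s^3$ and $m(s)\to s-\frac13s^3$ in $C^2([1,2])$. In particular, $m''\leq-2+o(1)$ on $[1,2]$.

Since $k(1)<\kappa K_Q\leq1+o(1)$, there is $h\in(0,1)$ with $k(1+h)=\kappa K_Q$. By \eqref{E:sharp},
\[
m(1+h)\geq\kappa E(Q)>\kappa E(\phi)=m(1)+(1+o(1))y^2.
\]
Taylor's formula now gives
\[
m'(1)h>(1-o(1))(h^2+y^2)\geq(2-o(1))hy.
\]
Differentiating $m$ and comparing with \eqref{E:G}, we find
\[
\kappa G=m'(1)+\kappa\int(1+3q)|\nabla\theta|^2\,dx\geq m'(1)>(2-o(1))y.
\]
On the other hand, \eqref{E:P} and \eqref{E:step2} give $\kappa\sqrt2\,|P|\leq1.8\,y$ for large $\beta$. This contradicts $G\leq\sqrt2|P|$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

Let $\beta$ be large and $\psi_0\in\W$. By Lemma~\ref{L:well}, the solution is global and uniformly bounded. By time reversal, it suffices to consider positive times.

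\subsection{Dispersion} Suppose \eqref{E:disperse} fails. Then there are $T_n\to\infty$ and $\ell$-Lipschitz paths $x_n$ for which the measures \eqref{E:mun} converge to an invariant measure $\mu$ with
\[
\int\!\!\int_{|x|\leq R}|\phi(0,x)-1|^2\,dx\,d\mu>0.
\]
So $\mu$ has a non-trivial ergodic component under which $\phi\in\omega(\psi)$ almost surely. By Lemma~\ref{L:well} and Proposition~\ref{P:Linfty}, we have $\phi(0)\in\W$ and $\|\phi-1\|_{L^\infty_{t,x}}\leq C_0\eps$, with $C_0$ absolute. Propositions~\ref{P:sound} and~\ref{P:virial} give
\[
\Ex\,G(\phi(0))=c\cdot P\leq\sqrt2\,|P|.
\]
By Proposition~\ref{P:positive}, this forces $\phi(0)=1$ almost surely, which is a contradiction. This proves Theorem~\ref{T:main}(i).

\subsection{Scattering for radial solutions} Now let $\psi$ be radial. Then $Y$ and all terms in \eqref{E:Y} are radial fields, and $\curl J=0$.

\textbf{Step 1.} We estimate the nonlinearity in terms of $Y$. From $1+2B=U^{-1}$ we get $\Re(\bar\psi Y)=\frac12U^{-1}\nabla q+qg$, that is,
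\begin{equation}\label{E:invert}
q=\mathcal R\bigl[\Re(\bar\psi Y)-qg\bigr],\qquad\mathcal R=-2\jb^{-1}|\nabla|^{-1}\nabla\cdot{}.
\end{equation}
The operator $\mathcal R$ maps $L^{3/2}+L^3$ to $L^3$, and $L^{3/2}+L^2$ to $L^2$. As $\|qg\|_{3/2}\lesssim\eps\|q\|_3$, we deduce
\begin{equation}\label{E:qY}
\|q\|_3\lesssim\|\bar\psi Y\|_{L^{3/2}+L^3}\lesssim\|Y\|_{L^2+L^3}.
\end{equation}
Also, $\|g\|_3+\|ug\|_3\lesssim\|g\|_{W^{1,3}}\lesssim\|q\|_3$. Consequently,
\[
\|q\|_3+\|\nabla u\|_3+\|g\|_{W^{1,3}}+\|ug\|_3+\|h\|_{L^2+L^3}\lesssim\|Y\|_3.
\]
The terms of $\N_1$ other than the commutator are controlled by products in $L^3\cdot L^3$. For the commutator, we use \eqref{E:comm} and the second bound in \eqref{E:transl}, with $r=\frac{60}{19}$ and $r=\frac{20}3$. This gives
\[
\|\N_1\|_{L^{3/2}+L^{20/13}}\lesssim\beta\|Y\|_3^2.
\]
By \eqref{E:F} and the bound $\|u\|_9\lesssim\|\nabla u\|_2^{2/3}\|\nabla u\|_3^{1/3}$,
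\[
\|\N-\N_1\|_{9/7}\lesssim\beta\|u\|_9^4\bigl(\|\nabla u\|_3+\|ug\|_3\bigr)\lesssim\eps^{\frac53}\|Y\|_3^{\frac73}.
\]

For $T<T'$, let $Z_p=\|Y\|_{L^p([T,T'];L^3)}$. This is finite for $p\in\{3,4\}$ by uniform boundedness. Let
\[
\eta(T)=\|e^{-i\tau H}Y(T)\|_{L^3([0,\infty)\times\R^3)}.
\]
We apply Lemma~\ref{L:radial}(i), and the Strichartz estimate with dual norm $L_t^{12/7}L_x^{9/7}$. We obtain
\[
Z_3\lesssim\eta(T)+\beta Z_3^2+\eps^{\frac53}Z_4^{\frac43}Z_3,\qquad Z_4\lesssim\eps+\beta Z_3^2+\eps^{\frac53}Z_4^{\frac73}.
\]
If $\eta(T)\ll\eps$, then a continuity argument gives $Z_3\lesssim\eta(T)$ and $Z_4\lesssim\eps$ for all $T'$. In that case, the same estimates show that $e^{itH}Y(t)$ converges in $L^2$ to a radial field $Y_+$.

\textbf{Step 2.} We find $T$ with $\eta(T)\ll\eps$. By \eqref{E:disperse} with $x(t)=0$, there are $T_n\to\infty$ such that $u(T_n)\to0$ in $L^2_{\rm loc}$. Then $Y(T_n)\rightharpoonup0$ in $L^2$. By Lemma~\ref{L:radial}(ii), it suffices to show that for each $N$,
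\[
\sup_{\tau\geq0}\|P_Ne^{-i\tau H}Y(T_n)\|_\infty\to0\qtq{as}n\to\infty.
\]
Fix $\tau_0$. For $\tau\geq\tau_0$, Bernstein and \eqref{E:past} bound this norm by $C_{N,\beta}\tau_0^{-1/8}+o(1)$. For $0\leq\tau\leq\tau_0$, the function $P_Ne^{-i\tau H}Y(T_n)$ is bounded by $C_N/|x|$, by the radial Sobolev inequality. It also tends to zero uniformly on compact sets of $(\tau,x)$, by weak convergence. Letting $n\to\infty$ and then $\tau_0\to\infty$ proves the claim.

\textbf{Step 3.} We return to the original variables. Since $Y_+$ is a gradient, we may define $u^{\lin}$ by
\[
\nabla\bigl(U^{-1}\Re u^{\lin}+i\Im u^{\lin}\bigr)=Y^{\lin}:=e^{-itH}Y_+.
\]
Then $u^{\lin}$ solves \eqref{E:lin}, with $\Re u^{\lin}\in H^1$ and $\Im u^{\lin}\in\dot H^1$. Moreover,
\[
2\Re u^{\lin}=\mathcal R\Re Y^{\lin}\qtq{and}\nabla u^{\lin}=Y^{\lin}-2\nabla B\Re u^{\lin}.
\]
By \eqref{E:disp} and density, $Y(t)\to0$ in $L^2+L^3$. So \eqref{E:qY} gives $\|q(t)\|_3\to0$. It follows that $ug\to0$ in $L^2$, and that $qg$ and $\bar uY$ tend to zero in $L^{3/2}+L^2$. By \eqref{E:invert},
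\[
q-2\Re u^{\lin}=\mathcal R\bigl[\Re(Y-Y^{\lin})+\Re(\bar uY)-qg\bigr]\to0\quad\text{in }L^2,
\]
and hence
\[
\nabla(u-u^{\lin})=Y-Y^{\lin}-\nabla B(q-2\Re u^{\lin})-ug\to0\quad\text{in }L^2.
\]
This is \eqref{E:scatter}, and the proof of Theorem~\ref{T:main} is complete.\qed

\end{document}
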